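\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\oX}{\overline{\mathbf{X}}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\GL}{\mathrm{GL}}

\title{Purity and endoscopy for character varieties with regular monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

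\begin{document}

\begin{abstract}
We determine the pure part of the cohomology of generic character varieties of punctured spheres with regular monodromy, for an arbitrary adjoint group. For these varieties, the purity conjecture of Hausel, Letellier, and Rodriguez-Villegas holds in type $A$ and fails in every other type. We prove a corrected statement, valid in all types, in which the additive character variety is replaced by a sum over endoscopic groups. As an application, a family of counting polynomials found by Kamgarpour, Nam, and Pusk\'as turn out to be Poincar\'e polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

\subsection{Overview}
Counting points on a character variety gives its $E$-polynomial, which is only an alternating sum of dimensions of cohomology groups. The program of Hausel, Letellier, and Rodriguez-Villegas \cite{HRV, HLRV} asks for the dimensions themselves. One of its main predictions is the \emph{purity conjecture}: the pure part of the cohomology of a generic $\GL_n$-character variety is given by the point count of its additive analogue. Letellier extended this conjecture to closures of conjugacy classes \cite{Let}. Schiffmann and Vasserot have recently proved it for the twisted character varieties of closed surfaces \cite{SV}.

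Outside type $A$, Kamgarpour, Nam, and Pusk\'as counted points on character varieties with regular monodromy \cite{KNP}. Giannini, Kamgarpour, Nam, and Whitbread treated generic regular semisimple monodromy and its additive analogue, and posed the problem of finding the reductive form of the conjectures of \cite{HRV, HLRV}; see \cite[\S 1.1]{GKNW}. Su has since established curious hard Lefschetz and $P=W$ for all reductive groups \cite{Su}. These results constrain the Betti numbers, but they do not compute them.

In this paper, we compute the pure part of the cohomology, and with it the middle cohomology, for the genus zero varieties of \cite{KNP} with the unipotent classes replaced by their closures. The answer and the proof are uniform in the group. To our knowledge, this is the first determination of these groups for a family of character varieties of arbitrary type.

\subsection{The character varieties}
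Let $G$ be a complex adjoint semisimple group of rank $r\geq 1$, with maximal torus $T$, Weyl group $W$, root system $\Phi$, and $N$ positive roots. Let $\cU\subset G$ be the unipotent variety. Fix integers $1\leq m<n$ with $n\geq 3$, and put $k:=n-2$.

Let $S_1,\dots,S_m\in T$ be strongly regular, i.e., with centraliser $T$. For $w\in W^m$, put $S_w:=w_1(S_1)\cdots w_m(S_m)$. We assume throughout that the $S_i$ are \emph{generic}: every $S_w$ is strongly regular, and no $S_w$ lies in $[L,L]$ for a proper Levi subgroup $L\supseteq T$. This is an open dense condition.

\begin{defe}
Let $C_i$ be the conjugacy class of $S_i$ for $i\leq m$, and let $C_i=\cU$ for $m<i\leq n$. We set
\[
\oX:=\{(c_1,\dots,c_n)\in C_1\times\cdots\times C_n \mid c_1\cdots c_n=1\}/\!\!/G .
\]
We write $\bX\subseteq\oX$ for the open subset where $c_{m+1},\dots,c_n$ are regular.
\end{defe}

The variety $\bX$ is the character variety with regular monodromy of \cite{KNP}, in genus zero. The variety $\oX$ is affine and rationally smooth of dimension $d=2kN-2r$. Hence $H^j(\oX)$ has weights $\geq j$. Its \emph{pure part} $PH^j(\oX)$ is the subspace of weight $j$.

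\subsection{The pure part}
Let $T^\vee=\mathrm{Hom}(X_*(T),\bC^\times)$ be the dual torus. For $\theta\in T^\vee$, put $\Phi_\theta:=\{\alpha\in\Phi\mid\theta(\alpha^\vee)=1\}$. This is the root system of an endoscopic group $H_\theta$. We call $\theta$ \emph{isolated} if $\Phi_\theta$ has rank $r$. There are finitely many such $\theta$.

For a root system $\Psi$, let $W_\Psi$ be its Weyl group, $N_\Psi$ its number of positive roots, and $P_\Psi(q)=\sum_{w\in W_\Psi}q^{\ell(w)}$. We abbreviate the subscript $\Phi_\theta$ to $\theta$. If $\Psi$ has rank $r$, define
\[
A_\Psi(q):=\frac{1}{(1-q)^r}\sum_{\Psi'\subseteq\Psi}\mu(\Psi',\Psi)\,\big([W_\Psi:W_{\Psi'}]\,P_{\Psi'}(q)\big)^{m-1}\,q^{k(N_\Psi-N_{\Psi'})}.
\]
Here $\Psi'$ runs over the Levi subsystems of $\Psi$ (its intersections with linear subspaces), and $\mu$ is the M\"obius function of the lattice they form.

\begin{thm}\label{t:main}
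The pure part of $H^*(\oX)$ vanishes in odd degrees, and
\[
\Pi(q):=\sum_j\dim PH^{2j}(\oX)\,q^j=\sum_{\theta}\,[W:W_\theta]^m\,q^{k(N-N_\theta)}\,A_\theta(q),
\]
where $\theta$ runs over the $W$-orbits of isolated elements of $T^\vee$. Each term is the Poincar\'e polynomial of a direct summand of $PH^*(\oX)$.
\end{thm}

Since $A_\theta(0)=1$, the variety $\oX$ is non-empty and has $|\pi_1(G)|$ connected components.

\subsubsection{The purity conjecture}
Let $\bY_\theta$ be the additive analogue of $\oX$ for the group $H_\theta$, over a finite field of large characteristic. It is the quotient by $H_\theta$ of the variety of $n$-tuples in $\mathrm{Lie}(H_\theta)$ with sum zero, whose first $m$ entries lie in given generic split regular semisimple orbits and whose other entries are nilpotent.

\begin{thm}\label{t:purity}
We have
\[
q^d\,\Pi(q^{-1})=\sum_\theta\,[W:W_\theta]^m\,q^{k(N-N_\theta)}\,|\bY_\theta(\Fq)|.
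\]
In particular, the uncorrected identity $q^d\,\Pi(q^{-1})=|\pi_1(G)|\cdot|\bY_1(\Fq)|$ holds if and only if every simple factor of $G$ has type $A$.
\end{thm}

The uncorrected identity is the direct analogue of the purity conjecture, with one copy of the additive variety for each component of $\oX$.

\subsection{Applications}
With one unipotent puncture, the counting polynomial of the open subset $\bX$ has a cohomological meaning.

\begin{thm}\label{t:count}
Suppose $n=m+1$. Then the counting polynomial of $\bX$ obtained in \cite{KNP} equals $q^d\,\Pi(q^{-1})$. In particular, its coefficients are non-negative.
\end{thm}

The curious hard Lefschetz theorem \cite{Su} says that the weights of $H^*(\oX)$ are even and that $\mathrm{Gr}^W_{d-2l}H^j(\oX)\simeq\mathrm{Gr}^W_{d+2l}H^{j+2l}(\oX)$. Taking $j=d-2l$ gives the following corollary, which is our only use of \cite{Su}.

\begin{cor}\label{c:middle}
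The dimension of $\mathrm{Gr}^W_{2d-2j}H^d(\oX)$ is the coefficient of $q^j$ in $\Pi(q)$. Thus, $\dim H^d(\oX)=\Pi(1)$. If $n=m+1$, this is the Euler characteristic of $\bX$.
\end{cor}

\subsubsection{Outline of the proof}
In \S\ref{s:family}, we let the last eigenvalue vary and show that every pure class comes from one of a family of modules $M_\theta$ over $H_T^*(\mathrm{pt})$. In \S\ref{s:free}, we prove that these modules, and their parabolic analogues, are free. It remains to decide which elements of $M_\theta$ vanish on $\oX$. Classes supported on reducible representations do, and this gives a lower bound for the kernel. The local geometry at abelian representations gives an upper bound (\S\ref{s:proof}). The two bounds agree by a lemma in commutative algebra (\S\ref{s:algebra}).

\subsubsection{Remarks}
\begin{enumerate}
\item We do not obtain the full mixed Hodge polynomial. Nor do we treat positive genus, or the case with no unipotent puncture.
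\item The stratification in \S\ref{ss:cells} is Mellit's \cite{Mel}, following Deodhar. For general groups it is due to de Amorin and Su; see \cite{Su}. The complexes $\Theta$ of \S\ref{s:free} are those of Lusztig and Yun \cite{LY}. The local model in \S\ref{s:proof} is a hypertoric variety, cf.\ \cite{HS}. The complex in \S\ref{ss:algebra} is of the kind studied by Yuzvinsky \cite{Yuz}. A role for the dual group in the purity conjecture was proposed for $\mathrm{PGL}_n$ by Letellier and Scognamiglio \cite{LS}.
\end{enumerate}

\subsection{Notation}
Cohomology has complex coefficients. We fix a Borel subgroup $B=TU$. Levi and parabolic subgroups are assumed to contain $T$ unless stated otherwise, and $\Phi_L$ is the root system of $L$. We put $R:=H_T^*(\mathrm{pt})=\bC[\ft]$. In Hilbert series, $q$ has degree two.

For $\theta\in T^\vee$ of finite order, $\cL_\theta$ is the corresponding rank one local system on $T$, trivialised at $1$. Every Levi subgroup $L$ of $G$ has connected centre. Thus, the stabiliser of $\theta$ in $W_L$ is the Weyl group of $\Phi_\theta\cap\Phi_L$ \cite[Theorem 5.13]{DL}.

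\section{Varying the last monodromy}\label{s:family}
In this section, we place $\oX$ in a family over $T$ and lift its pure classes to the total space.

\subsection{The family}
Put
\[
V:=C_2\times\cdots\times C_{n-1},\qquad \varphi:V\to G,\quad \varphi(c)=S_1c_2\cdots c_{n-1}.
\]
The torus $T$ acts on $V$ by conjugation. As $C_1=G/T$, we have $\oX=\varphi^{-1}(\cU)/\!\!/T$.

Let $\widetilde G$ be the variety of pairs $(g,B')$, where $B'$ is an arbitrary Borel subgroup containing $g$. Put $Z:=V\times_G\widetilde G$, and let $f:Z\to T$ be given by the image of $g$ in $B'/[B',B']=T$.

A \emph{wall} is a subset $(T\cap[L,L])S_w$, with $L$ a proper Levi subgroup and $w\in W^m$. The complement $T^\circ$ of the walls is $W$-stable and contains $1$. We write $Z^\circ=f^{-1}(T^\circ)$ and $Z_t=f^{-1}(t)$.

\subsubsection{}\label{sss:hat}
Set $S_i=1$ for $i>m$, and let $\widehat C_i:=G\times^B(S_iU)$. This is $C_i$ if $i\leq m$, and the Springer resolution otherwise. Define $\widehat V$ and $\widehat Z$ using the $\widehat C_i$. The variety $\cU$ is rationally smooth, and its constant sheaf is the $W$-invariant summand of the Springer sheaf \cite{BM}. Hence the constant sheaf of $Z$ is a summand of the direct image of that of $\widehat Z$.

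\subsubsection{}\label{sss:irr}
If $S_1,c_2,\dots,c_{n-1}$ lie in a conjugate of a proper parabolic subgroup, then the value of $f$ lies on a wall. So the tuples over $T^\circ$ are irreducible and have finite centraliser. At such a tuple, conjugating the $n-1$ factors independently moves their product in every direction; see \cite[\S 2]{KNP}, or the computation in \S\ref{sss:Hessian}. It follows that $\widehat Z^\circ\to T^\circ$ is smooth and that $Z^\circ$ and $\oX$ are rationally smooth. Moreover,
\begin{equation}\label{eq:Springer}
H^*(\oX)=H_T^*(Z_1)^W,
\end{equation}
where $W$ acts by the Springer action.

\subsection{Local constancy}\label{ss:cells}
For $v\in W$, put $U_v:=U\cap vU^-v^{-1}$. The Bruhat decomposition of $G/B$ divides $\widehat C=G\times^B(SU)$ into $B$-stable cells
\begin{equation}\label{eq:cell}
\widehat C_v\simeq U_v\times U_{v^{-1}}\times\mathbb A^{N-\ell(v)},\qquad\text{with } (u,u',y)\text{ mapping into } u\,\dot v\,S\,u'\,\dot v^{-1}\,U\subset G.
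\end{equation}

\begin{lem}\label{l:constant}
The groups $H_T^j(Z_t)$ form a local system on $T^\circ$, namely the direct image under $[Z^\circ/T]\to T^\circ$. Its composition factors are of the form $\cL_\theta$, with $\theta$ of finite order. The same holds for $\widehat Z$.
\end{lem}

\begin{proof}
By \S\ref{sss:hat}, it suffices to treat $\widehat Z$. We have $[\widehat Z/T]=[Z'/B]$, where $Z'\subseteq\widehat C_1\times\cdots\times\widehat C_{n-1}$ is the locus where the product lies in $B$.

Stratify $Z'$ by the cells \eqref{eq:cell}, and move the rightmost factors in $U$ to the right by conjugating the later terms. The stratum of $(v_1,\dots,v_{n-1})$ becomes the product of an affine space with $\{z\in\mathbb A^l\mid g_l(z)\in B\}$, where
\[
g_j(z)=n_0\,x_{\alpha_1}(z_1)\,n_1\cdots x_{\alpha_j}(z_j)\,n_j .
\]
Here the $\alpha_j$ are simple roots, $n_0\in T$, each $n_j$ with $j\geq1$ lifts $s_{\alpha_j}$, and $n_0\cdots n_l=S_v$.

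Write $g_j\in U\nu_jU$ with $\nu_j\in N_G(T)$. After translating $z_j$ by a function of the earlier variables, we have $g_j\in U\nu_{j-1}x_{\alpha_j}(z_j)n_jU$. Put $\beta_j=\nu_{j-1}(\alpha_j)$. If $\beta_j>0$ or $z_j=0$, then $\nu_j=\nu_{j-1}n_j$. Otherwise, a computation in $\mathrm{SL}_2$ gives $\nu_j=\beta_j^\vee(z_j)\,\nu_{j-1}\dot s\,n_j$, where $\dot s$ is a fixed lift of $s_{\alpha_j}$ in the $\mathrm{SL}_2$ of $\alpha_j$.

Thus, $Z'$ is stratified by varieties $\mathbb G_m^a\times\mathbb A^b$ on which
\[
f=t'\prod\beta_j^\vee(z_j),
\]
the product being over the steps of the last kind. Inserting $\dot s$ amounts to left multiplication by an element of the $\mathrm{SL}_2$ of $\beta_j$. So $t'\in[L,L]S_v$, where $L$ is the smallest Levi subgroup having these $\beta_j$ as roots.

If $L\neq G$, the stratum maps into a wall. If $L=G$, it maps to $T$ through a translate of a surjective homomorphism of tori, and the cohomology sheaves of $f_!\bC$ are sums of $\cL_\theta$'s. Hence the cohomology sheaves of $f_!\bC_{Z'}$ on $T^\circ$ have the required form. As $B$ is connected, the Leray spectral sequence gives the same for finite-dimensional approximations to the Borel construction. These are smooth over $T^\circ$, so Poincar\'e duality completes the proof.
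\end{proof}

\subsection{Lifting pure classes}
Let $I_\theta$ be the direct image on $G$ of the pull-back of $\cL_\theta$ to $\widetilde G$. For $w\in W$, there is a canonical isomorphism $I_\theta\simeq I_{w\theta}$. Over $\cU$, each $I_\theta$ is the Springer sheaf, and these isomorphisms give the Springer action. Define
\[
\cK_\theta:=I_\theta^{W_\theta},\qquad \cN_\theta:=\varphi^!\cK_\theta[2\dim G-2\dim V],\qquad M_\theta:=H_T^*(V,\cN_\theta).
\]
Up to a shift, $\cK_\theta$ is a simple perverse sheaf. On the strongly regular locus, it is a local system of rank $[W:W_\theta]$ in degree zero.

By base change, $M_\theta^j$ is the $W_\theta$-invariant part of the equivariant Borel--Moore homology of $(Z,f^*\cL_\theta)$ in degree $2\dim V-j$. Over $Z^\circ$, this homology is the cohomology in degree $j$, and we normalise weights accordingly. Restriction to $Z^\circ$ and then to $Z_1$ gives a map $\rho_\theta:M_\theta\to H_T^*(Z_1)$.

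\begin{prop}\label{p:lift}
We have $PH^*(\oX)\simeq\bigoplus_\theta\rho_\theta(PM_\theta)$, where $PM_\theta$ is the pure part of $M_\theta$ and $\theta$ runs over the $W$-orbits of elements of finite order.
\end{prop}

\begin{proof}
Let $Y$ be a smooth variety approximating $[\widehat Z^\circ/T]$. Choose a smooth projective compactification $\overline Y$ which maps to a compactification of $T$. By \cite[3.2.17, 4.1.1, 4.2.6]{Del}, for general $t$ the group $H^j(\overline Y_t)$ surjects onto $PH^j(Y_t)$, its monodromy is semisimple, and its invariants come from $\overline Y$. So the local system $PH^j(Y_t)$ is semisimple, and its invariants lift to $PH^j(Y)$.

Apply this to the finite \'etale covers of $T$, and pass to the summand given by $Z$. By Lemma \ref{l:constant}, we obtain
\[
PH_T^*(Z_1)=\bigoplus_\theta\cH_\theta,
\]
where $\cH_\theta$ is the image of $PH_T^*(Z^\circ,f^*\cL_\theta)$.

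In Borel--Moore homology, restriction to an open subset is surjective on pure parts. Thus, $\cH_\theta$ is the image of the pure part of the homology of $(Z,f^*\cL_\theta)$. The isomorphisms $I_\theta\simeq I_{w\theta}$ now show that $w\cH_\theta=\cH_{w\theta}$ and that $\cH_\theta^{W_\theta}=\rho_\theta(PM_\theta)$. The result follows from \eqref{eq:Springer}.
\end{proof}

\section{Freeness}\label{s:free}
From now on we fix $\theta$ of finite order, and write $\cK$, $\cN$, $M$, $\rho$ for $\cK_\theta$, $\cN_\theta$, $M_\theta$, $\rho_\theta$. For a parabolic subgroup $P$ with Levi factor $L$, put
\[
V_P:=\prod_{i=2}^{n-1}(C_i\cap P)\overset{\iota}{\hookrightarrow}V,\qquad M_P:=H_T^*(V_P,\iota^!\cN).
\]
In particular, $M_G=M$. Our aim in this section is to show that $M_P$ is free and to find its Hilbert series.

\subsection{Convolution with $\cK$}
In this subsection only, $G$ is any split reductive group with connected centre over $\Fq$, the characteristic is large, and sheaves are $\ell$-adic. We write $\langle j\rangle=[-2j](-j)$. We enlarge $\Fq$ when needed, so Frobenius twists of finite order can be ignored.

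For a variety $C\to G$ and a complex $\cF$ on $G$, let $\cF\star C$ be the complex with stalks $R\Gamma_c(C,\,c\mapsto\cF_{xc})$. For a simple root $\alpha$, let $a_\alpha\cF:=\cF\star U_{s_\alpha}\dot s_\alpha$.

\subsubsection{Recollections}\label{sss:recall}
We use the following known results.
\begin{enumerate}
\item[(i)] The trace function of $\cK$ is $\chi_\theta=|W_\theta|^{-1}\sum_{w\in W_\theta}R_{T_w}(\theta)$ \cite{Lus}. This is the irreducible semisimple constituent of $\mathrm{Ind}_B^G\theta$ \cite[10.7]{DL}. It has degree $P_\Phi(q)/P_\theta(q)$, and it corresponds to the index character of the Hecke algebra $\mathrm{End}(\mathrm{Ind}_B^G\theta)$ of $W_\theta$; cf.\ \cite[\S 3.1]{KNP}.
\item[(ii)] For $\theta'\in W\theta$, let $\Theta_{\theta'}$ be the intersection complex on $G$, with left monodromy $\theta$ and right monodromy $\theta'$, attached to the largest element of $\{w\mid w\theta'=\theta\}$. If $\theta'(\alpha^\vee)=1$, then $a_\alpha\Theta_{\theta'}\simeq\Theta_{\theta'}\langle1\rangle$. Otherwise, $a_\alpha\Theta_{\theta'}$ is a shift and twist of $\Theta_{s_\alpha\theta'}$, and $a_\alpha^2\Theta_{\theta'}\simeq\Theta_{\theta'}\langle 1\rangle$ \cite[\S\S 3, 6]{LY}.
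\item[(iii)] The complex $\Theta:=\Theta_\theta$ can be normalised to be pure of weight zero, with stalk $\overline{\mathbb Q}_\ell$ at $1$. Its trace function is a multiple of the Kazhdan--Lusztig element of the longest element of $W_\theta$ \cite[\S\S 3, 6]{LY}.
\end{enumerate}

\begin{lem}\label{l:conv}
Let $C$ be the class of a strongly regular element of $T$, or the unipotent variety. Then $\cK\star C$ is geometrically an iterated extension of complexes $\cK[-2j]$. The generating polynomial of their multiplicities is
\[
q^N[W:W_\theta]P_\theta(q)\qquad\text{or}\qquad q^{N+N_\theta},
\]
respectively.
\end{lem}

\begin{proof}
For a complex $\cF$ which is equivariant under conjugation by $B$, let $\ch(\cF)$ be its direct image under the proper map $G\times^BG\to G$. By (iii), $\ch(\Theta)$ is pure.

The trace function of $\Theta$ is a multiple of the idempotent of the index character. So by (i), the trace function of $\ch(\Theta)$ is a multiple of $\chi_\theta$. Evaluating at $1$ shows that it equals $P_\theta(q)\chi_\theta$. The same holds over every extension of $\Fq$. By purity and Chebotarev's theorem \cite[1.1.2]{Lau}, we get
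\begin{equation}\label{eq:ch}
\ch(\Theta)\simeq\bigoplus_{w\in W_\theta}\cK\langle\ell(w)\rangle
\end{equation}
geometrically, and compatibly with Frobenius on perverse composition factors. Here $\ell$ is the length function of $W_\theta$.

Now let $\widehat C=G\times^B(SU)$ be the variety over $C$ defined in \S\ref{sss:hat}. Let $v=s_1\cdots s_l$ be a reduced expression, with simple roots $\alpha_1,\dots,\alpha_l$. Since $\Theta$ is right $U$-invariant and $T$-monodromic, \eqref{eq:cell} gives
\[
\Theta\star\widehat C_v\simeq a_{\alpha_1}\cdots a_{\alpha_l}\,a_{\alpha_l}\cdots a_{\alpha_1}\Theta\,\langle N-l\rangle .
\]
By (ii), the middle pair $a_{\alpha_l}a_{\alpha_l}$ acts here as $\langle1\rangle$ or $\langle2\rangle$. Induction on $l$ gives $\Theta\star\widehat C_v\simeq\Theta\langle j\rangle$ for some $j$. This isomorphism is $B$-equivariant, because $B$ is connected and $\Theta$ is a shifted perverse sheaf.

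It follows that $\ch(\Theta)\star\widehat C=\ch(\Theta\star\widehat C)$ is an iterated extension of complexes $\cK\langle j\rangle$. By \eqref{eq:ch} and \S\ref{sss:hat}, the complex $\cK\star C$ is a summand of it. Hence $\cK\star C$ is also such an extension.

There is thus no cancellation, and the multiplicities can be read from the trace function. Their generating polynomial is $\sum_{c\in C(\Fq)}\chi_\theta(c)/\chi_\theta(1)$. In the semisimple case, $\chi_\theta(S)=[W:W_\theta]$ after enlarging $\Fq$, which gives the first formula. In the unipotent case, the second formula follows from the standard identities
\[
\sum_{u\in\cU(\Fq)}R_{T_w}(\theta)(u)=\frac{|G(\Fq)|}{|T_w(\Fq)|},\qquad\frac1{|W_\theta|}\sum_{w\in W_\theta}\frac1{|T_w(\Fq)|}=\frac{q^{N_\theta}}{|T(\Fq)|\,P_\theta(q)};
\]
see \cite[\S\S 3.4, 7.6]{Car}.
\end{proof}

\subsection{The Hilbert series}
For a subsystem $\Psi\subseteq\Phi$, put
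\[
h(\Psi):=(1-q)^{-r}\big([W:W_\Psi]P_\Psi(q)\big)^{m-1}q^{k(N-N_\Psi)}.
\]

\begin{prop}\label{p:free}
The $R$-module $M_P$ is free, with Hilbert series $\sum_{\theta'\in W\theta}h(\Phi_{\theta'}\cap\Phi_L)$.
\end{prop}

\begin{proof}
We first compute $H_c^*(V_P,\varphi^*\cK)$. By spreading out, we may do this in large characteristic.

Let $U_P$ be the unipotent radical of $P$. Then $C_i\cap P=(C_i\cap L)U_P$. Moreover, $C_i\cap L$ is either a union of $[W:W_L]$ strongly regular classes of $L$, or the unipotent variety of $L$.

Integrating over one copy of $U_P$ replaces $\cK$ by its parabolic restriction to $L$. By the Mackey formula, this restriction is a summand of a sum of the complexes $I_{\theta'}$ for $L$, shifted by $-2\dim U_P$. So it is determined by its restriction to the strongly regular locus, and it equals
\[
\bigoplus_{\theta'\in W_L\backslash W\theta}\cK^L_{\theta'}[-2\dim U_P].
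\]
Each of the other $k-1$ copies of $U_P$ contributes a further shift by $-2\dim U_P$.

Now apply Lemma \ref{l:conv} to $L$, once for each of the $k$ factors, and take the stalk at $S_1$. We find that $H_c^*(V_P,\varphi^*\cK)$ vanishes in odd degrees and has Poincar\'e polynomial
\[
q^{kN}\sum_{\theta'\in W\theta}\big([W:W_\Psi]P_\Psi(q)\big)^{m-1}q^{(n-m-1)N_\Psi},\qquad\Psi=\Phi_{\theta'}\cap\Phi_L .
\]

By Verdier duality, $H^j(V_P,\iota^!\cN)$ is dual to $H_c^{4kN-j}(V_P,\varphi^*\cK_{\theta^{-1}})$. So it also vanishes in odd degrees, and $M_P$ is free. The formula follows from $P_\Psi(q^{-1})=q^{-N_\Psi}P_\Psi(q)$.
\end{proof}

\section{Localisation}\label{s:algebra}

\subsection{Restriction to fixed points}
The set $V^T$ is finite, and $\varphi$ maps it to elements $S_w$, which are strongly regular. So near $V^T$, the complex $\cN$ is the local system $\varphi^*\cK$. For a Levi subgroup $L$, put
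\[
F:=\bigoplus_{x\in V^T}\cK_{\varphi(x)}\otimes R,\qquad\delta_L:=\prod_{\alpha\in\Phi^+\setminus\Phi_L}\alpha^k,\qquad F_L:=\delta_LF .
\]
Let $J\subset R$ be the ideal generated by the $\delta_L$ with $L\neq G$. Push-forward and restriction give maps $M_P\to M\to F$.

\begin{lem}\label{l:local}
These maps are injective, and $M$ is pure. The image of $M_P$ in $F$ is $M_L:=M\cap F_L$. Moreover, $M_T=F_T$.
\end{lem}

\begin{proof}
The modules are free by Proposition \ref{p:free}. By the localisation theorem, the maps are isomorphisms over the fraction field of $R$. Hence they are injective. As $F$ is pure, so is $M$.

Near $x\in V^T$, the varieties $V_P$ and $V$ are rationally smooth and equivariantly contractible. So the $x$-component of an element of $M_P$ is divisible by the restriction to $x$ of the class of $V_P$. This restriction is the ratio of the equivariant multiplicities of $V_P$ and $V$ at $x$. Up to sign, each semisimple factor contributes the product of the roots of $U_P$. Each unipotent factor contributes the same product times $|W_L|/|W|$, because the Springer resolution shows that $\cU$ has multiplicity $|W|/\prod_{\alpha\in\Phi}\alpha$ at $1$. Therefore $M_P\subseteq M\cap F_L$.

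Suppose $P$ is a Borel subgroup. Then $V_P$ is a disjoint union of affine spaces, one through each fixed point, and $\cN$ is a local system near $V_P$. So $M_P=F_T$.

In general, $M_P$ is free, so it suffices to check the inclusion $M\cap F_L\subseteq M_P$ at each prime $\fp$ of height one. If $\fp$ contains no root outside $\Phi_L$, then $(M_P)_\fp=M_\fp$ by the localisation theorem. Otherwise, $\fp=(\alpha)$ with $\alpha\notin\Phi_L$. In this case $(F_L)_\fp=(F_T)_\fp\subseteq(M_P)_\fp$, because $P$ contains a Borel subgroup.
\end{proof}

\subsection{An acyclic complex}\label{ss:algebra}

\begin{prop}\label{p:algebra}
We have $M\cap JF=\sum_{L\neq G}M_L$. The quotient of $M$ by this submodule has Hilbert series $\sum_L\mu(\Phi_L,\Phi)\,\mathrm{Hilb}(M_L)$.
\end{prop}

\begin{proof}
Let $E_\bullet$ be one of the diagrams $M_\bullet$, $F_\bullet$, $F_\bullet/M_\bullet$ on the lattice of Levi subgroups. Consider the complex
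\[
K_0(E)=E_G,\qquad K_j(E)=\bigoplus_{L_1\subsetneq\cdots\subsetneq L_j\subsetneq G}E_{L_1}\quad(1\leq j\leq r),
\]
whose differential is the alternating sum of the omissions. It is the cone of the map to $E_G$ from the homotopy colimit of $E_\bullet$ over the proper Levi subgroups.

Let $\fp$ be a prime other than the irrelevant ideal. The roots lying in $\fp$ are those of a proper Levi subgroup $L_0$, and $(E_L)_\fp=(E_{L\cap L_0})_\fp$ for all $L$. The map $L\mapsto L\cap L_0$ is right adjoint to the inclusion of $\{L\subseteq L_0\}$, so it is homotopy cofinal. Hence, after localising at $\fp$, the homotopy colimit is $(E_{L_0})_\fp=(E_G)_\fp$. This shows that the homology of $K(E)$ has finite length.

We now use the acyclicity lemma of Peskine and Szpiro \cite{PS}. It says that a bounded complex of finitely generated modules with homology of finite length, in which $K_j$ has depth at least $j$, is exact in positive degrees.

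The terms of $K(M)$ are free, so they have depth $r$. Thus, $K(M)$ is a resolution of $M/\sum_{L\neq G}M_L$. Hall's formula for $\mu$ as an alternating count of chains then gives the Hilbert series.

The terms of $K(F/M)$ have projective dimension at most one, so they have depth at least $r-1$. Moreover, $K_r(F/M)=0$, because a chain of length $r$ starts at $T$ and $M_T=F_T$. Hence $H_1(K(F/M))=0$. It follows that the map
\[
M\Big/\sum_{L\neq G}M_L=H_0(K(M))\longrightarrow H_0(K(F))=F/JF
\]
is injective.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

\subsection{The kernel of $\rho$}
Let $P$ be a proper parabolic subgroup. By \S\ref{sss:irr}, the preimage of $V_P$ in $Z$ is disjoint from $Z^\circ$. Therefore
\begin{equation}\label{eq:lower}
\sum_{L\neq G}M_L\subseteq\ker\rho .
\end{equation}

\begin{prop}\label{p:upper}
We have $\ker\rho\subseteq JF$.
\end{prop}

The proof occupies the rest of this subsection. Let $\gamma\in\ker\rho$. Since $T^\circ$ is connected, Lemma \ref{l:constant} shows that $\gamma$ vanishes on $Z_t$ for every $t\in T^\circ$.

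\subsubsection{}
Fix $x\in V^T$ and a fixed point $\hat x\in\widehat V$ above it. The tangent space at $\hat x$ is $E=\bigoplus_{\alpha\in\Phi}E_\alpha$, with $\dim E_\alpha=k$. Let $T_c\subset T$ be the maximal compact subgroup. Identify a small neighbourhood $\Omega$ of $\hat x$, $T_c$-equivariantly and holomorphically, with a ball in $E$.

Over $\Omega$, the map $\widehat Z\to\widehat V$ is a trivial covering with $|W|$ sheets, and $f^*\cL_\theta$ is trivial on each sheet. On a sheet, $\gamma$ restricts to an element $p\in H_{T_c}^*(\Omega)=R$. These elements are the coordinates of the $x$-component of $\gamma\in F$. So we must show that $p\in J$.

The maps $f$ on the various sheets differ by elements of $W$, and $T^\circ$ is $W$-stable. We may therefore use the map $f:\Omega\to T$ with $f(0)=\varphi(x)$. We know that $p$ vanishes on $f^{-1}(t)\subseteq\Omega$ for all $t\in T^\circ$.

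\subsubsection{The quadratic term}\label{sss:Hessian}
As $f$ is invariant, $\log(f(z)/f(0))=Q(z)+O(|z|^3)$ for an invariant quadratic map $Q:E\to\ft$. We claim that
\begin{equation}\label{eq:Q}
Q(z)=\sum_{\alpha>0}b_\alpha(z_\alpha,z_{-\alpha})\,\alpha^\vee,\qquad\text{with each } b_\alpha \text{ a perfect pairing.}
\end{equation}
By invariance, $Q$ is a sum of bilinear maps $E_\alpha\times E_{-\alpha}\to\ft$. On the fixed locus of $(\ker\alpha)^\circ$, the map $\varphi$ takes values in the Levi subgroup with roots $\pm\alpha$, and its image in the abelianisation is locally constant. So the $\alpha$-th bilinear map takes values in $\bC\alpha^\vee$.

It remains to prove non-degeneracy. Identify $\fg$ with $\fg^*$, choose a regular $\lambda\in\ft$, and put $\psi=\langle\lambda,\log(f/f(0))\rangle$. This function is the pull-back of a class function defined near $\varphi(x)$. Let $\xi\in\fg$ be the gradient of that class function at $c_1\cdots c_{n-1}$, where $c_1=S_1$. Then $\xi$ is fixed by $c_1\cdots c_{n-1}$, and $\xi=\lambda$ at $\hat x$. Put $\xi_i=\mathrm{Ad}(c_1\cdots c_i)^{-1}\xi$.

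Write the $i$-th coordinate of a point of $\widehat V$ as $(c_i,B_i)$. Conjugating it by $\eta\in\fg$ changes $\psi$ by $\langle\xi_{i-1}-\xi_i,\eta\rangle$. Multiplying $c_i$ on the left by $\exp\eta$, with $\eta$ in the nilradical of $\mathrm{Lie}(B_i)$, changes $\psi$ by $\langle\xi_{i-1},\eta\rangle$.

Now consider a critical point of $\psi$, with values in an Artinian local ring and reducing to $\hat x$. The first formula gives $\xi_1=\cdots=\xi_{n-1}=\xi$. So $S_1$ fixes $\xi$, and $\xi$ is a regular element of $\ft$. Each $c_i$ fixes $\xi$, and hence lies in $T$. The second formula gives $\xi\in\mathrm{Lie}(B_i)$, so $B_i\supset T$. The critical point is therefore $\hat x$ itself. Thus, the critical scheme is a reduced point and $\langle\lambda,Q\rangle$ is non-degenerate. This proves \eqref{eq:Q}.

\subsubsection{The local model}
Choose $a\in\ft$ outside every proper subspace spanned by coroots, and let $D:=Q^{-1}(a)$. Put $E^+=\bigoplus_{\alpha>0}E_\alpha$, and let $E_L^+\subseteq E^+$ be the sum over the positive roots of $L$. By \eqref{eq:Q}, the map $Q$ is submersive along $D$, and the projection
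\[
D\longrightarrow E^+\setminus\bigcup_{L\neq G}E_L^+
\]
is a bundle of affine spaces.

The kernel of $R\to H_T^*(D)$ is therefore the image in $R$ of the equivariant Borel--Moore homology of $\bigcup_{L\neq G} E_L^+$. As $R$ is pure, only the pure part of this homology contributes, and the pure part comes from the irreducible components. The class of $E_L^+$ is $\delta_L$. Hence the kernel is $J$.

\subsubsection{}
Suppose $p\notin J$. Then $p$ is non-zero on some compact $T_c$-stable subset $D_0\subseteq D$. As $\epsilon\to0$, the invariant maps
\[
Q_\epsilon(z)=\epsilon^{-2}\log(f(\epsilon z)/f(0))
\]
converge to $Q$ near $D_0$, together with their derivatives. Apply the implicit function theorem along the normal directions for an invariant metric. For small $\epsilon>0$, this gives a $T_c$-equivariant continuous map $D_0\to Q_\epsilon^{-1}(a)$. Multiplying by $\epsilon$, we obtain an equivariant map
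\[
D_0\longrightarrow f^{-1}(t),\qquad t=f(0)\exp(\epsilon^2a).
\]
So $p$ is non-zero on $f^{-1}(t)$. But $t\in T^\circ$ for small $\epsilon$, by the choice of $a$. This contradiction proves Proposition \ref{p:upper}. \qed

\subsection{Conclusion}
By \eqref{eq:lower} and Propositions \ref{p:upper} and \ref{p:algebra}, we have $\ker\rho=\sum_{L\neq G}M_L$. Since $M$ is pure, Proposition \ref{p:free} shows that the summand $\rho_\theta(PM_\theta)$ in Proposition \ref{p:lift} lies in even degrees and has Poincar\'e polynomial
\begin{equation}\label{eq:sum}
\sum_{\theta'\in W\theta}\ \sum_L\mu(\Phi_L,\Phi)\,h(\Phi_{\theta'}\cap\Phi_L).
\end{equation}

All $\theta'$ contribute equally. For a Levi subsystem $\Psi$ of $\Phi_\theta$, let $c(\Psi)$ be the sum of the $\mu(\Phi_L,\Phi)$ over those $L$ with $\Phi_\theta\cap\Phi_L=\Psi$. Then
\begin{equation}\label{eq:Mobius}
\sum_{\Psi'\supseteq\Psi}c(\Psi')=\sum_{\Phi_L\supseteq\Psi}\mu(\Phi_L,\Phi)=\begin{cases}1&\text{if $\Psi$ has rank $r$};\\0&\text{otherwise}.\end{cases}
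\end{equation}
So $c=0$ if $\theta$ is not isolated, and $c(\Psi)=\mu(\Psi,\Phi_\theta)$ if it is. In the second case, \eqref{eq:sum} equals $[W:W_\theta]^m q^{k(N-N_\theta)}A_\theta(q)$. This proves Theorem \ref{t:main}. \qed

\section{Comparison with point counts}

\subsection{Proof of Theorem \ref{t:purity}}
We count $\bY=\bY_1$. The same computation applies to each $H_\theta$. Let $s_1,\dots,s_m\in\ft(\Fq)$ represent the semisimple orbits. Genericity means that no sum $\sum w_i(s_i)$ lies in $[\mathfrak l,\mathfrak l]$ for a proper Levi subalgebra $\mathfrak l$. By Fourier inversion, $|\bY(\Fq)|\cdot|G(\Fq)|\cdot|\fg(\Fq)|$ is the sum over $y\in\fg(\Fq)$ of the product of the Fourier transforms of the $n$ characteristic functions.

The transform of the nilpotent cone vanishes unless $y$ is semisimple \cite{Spr}. The orbit of $s_i$ is $G\times^B(s_i+\mathrm{Lie}\,U)$, so its transform vanishes unless $y$ lies in a rational Borel subalgebra. Thus, we may take $y\in\ft(\Fq)$, with centraliser $L$ say. The two transforms then have the values
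\[
q^{N+N_L}\qquad\text{and}\qquad q^NP_L(q)\sum_{y'\in Wy}e(\langle y',s_i\rangle),
\]
where $e$ is the chosen additive character, and $N_L$ and $P_L$ refer to $\Phi_L$.

By genericity and M\"obius inversion, the sum of $e(\langle y,\sum w_i(s_i)\rangle)$ over all $y$ with centraliser $L$ is $\mu(\Phi_L,\Phi)$. Since $|L(\Fq)|=q^{N_L}(q-1)^rP_L(q)$, we obtain
\[
|\bY(\Fq)|=\frac{q^{kN-r}}{(q-1)^r}\sum_L\mu(\Phi_L,\Phi)\big([W:W_L]P_L(q)\big)^{m-1}q^{(n-m-1)N_L}=q^dA_\Phi(q^{-1}).
\]
The dimension of $\bY_\theta$ is $d-2k(N-N_\theta)$, so the first statement follows from Theorem \ref{t:main}.

There are $|\pi_1(G)|$ elements $\theta$ with $\Phi_\theta=\Phi$. By the Borel--de Siebenthal classification, other isolated elements exist exactly when $G$ has a simple factor not of type $A$. Each of them contributes a non-zero polynomial with non-negative coefficients. This proves the second statement. \qed

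\subsection{Proof of Theorem \ref{t:count}}
Let $n=m+1$, so that $k=m-1$. After a finite base change, the formula of \cite[\S\S 3.2, 5]{KNP} reads
\[
|\bX(\Fq)|=\frac{q^{kN-r}}{(q-1)^r}\sum_\Psi a(\Psi)\big([W:W_\Psi]P_\Psi(q)\big)^k .
\]
Here $\Psi$ runs over the subsystems whose coroots form a closed subsystem, and $a(\Psi)$ is the sum of $\theta(S_w)$ over the characters $\theta$ of $T(\Fq)$ with $\Phi_\theta=\Psi$.

By genericity and \cite[\S 5.4]{KNP}, the sum $\sum_{\Psi'\supseteq\Psi}a(\Psi')$ vanishes unless $\Psi$ has rank $r$. In that case, it is the number of $\theta\in T^\vee$ with $\Phi_\theta\supseteq\Psi$. These relations determine $a$, and show that it does not depend on $w$.

By \eqref{eq:sum}, the polynomial $q^d\Pi(q^{-1})$ is given by the same formula, with $a(\Psi)$ replaced by the sum of the $\mu(\Phi_L,\Phi)$ over the pairs $(\theta,L)$ such that $\theta$ is isolated and $\Phi_\theta\cap\Phi_L=\Psi$. As in \eqref{eq:Mobius}, these coefficients satisfy the same relations as $a$. Hence they are equal to $a$. \qed

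\section{Examples}

\subsection{The case $G=\mathrm{PGL}_3$}
Let $(m,n)=(3,4)$. Only the three central elements $\theta$ contribute, and
\[
\Pi(q)=3\,(1+6q+19q^2+42q^3+46q^4).
\]
The coefficients in the bracket are those of the counting polynomial found for $\GL_3$ in \cite[\S 7.3]{KNP}.

\subsection{The case $G=\mathrm{SO}_5$}
Let $(m,n)=(2,3)$, so that $d=4$. There are two central elements $\theta$, and one further isolated orbit, of type $A_1\times A_1$. We find
\[
\Pi(q)=2\,(1+4q+9q^2)+4q^2 .
\]
The last term is not seen by the additive variety.

\subsection{The case $G=G_2$}
Let $(m,n)=(2,3)$, so that $d=8$. The isolated orbits have types $G_2$, $A_2$, and $A_1\times A_1$, and
\[
\Pi(q)=(1+4q+9q^2+16q^3+25q^4)+4q^3(1+4q)+9q^4=1+4q+9q^2+20q^3+50q^4 .
\]
By Corollary \ref{c:middle}, the middle Betti number of $\oX$ is $84$. The uncorrected purity conjecture would give $55$.

\end{document}
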